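\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rec}{\mathit{rec}}
\newcommand{\pri}{\mathit{pri}}
\newcommand{\vis}{\mathit{vis}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\nil}{\underline{0}}
\newcommand{\one}{\underline{1}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\wk}[1]{\overset{#1}{\Longrightarrow}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tch}{+^{t}}
\newcommand{\pc}{\mathbin{\|_S}}
\newcommand{\lm}{\mathbin{\lfloor\!\lfloor_S}}
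\newcommand{\sm}{\mathbin{|_S}}

\begin{document}

\title{Axiomatizing Maximal Progress by Structural Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milner's law for escaping $\tau$ divergence fails when internal actions pre-empt a delay $\delta$. Bravetti, extending work with Gorrieri, repaired the law by means of an operator $\pri$ and proved the resulting axioms complete for observational congruence over finite-state processes with unguarded recursion. We give a shorter, self-contained proof. To every process we assign a canonical process that depends only on its congruence class, and one structural induction shows that the two are provably equal. Processes are neither converted into guarded ones nor represented by equation sets, and nothing is merged. Uniqueness of solutions is needed for a single equation only, where it is a rule of the system. The method also gives the completeness theorem for Bravetti's discrete time calculus.
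\end{abstract}

\maketitle

\section{Introduction}

Many timed process algebras adopt \emph{maximal progress}: a process that can move internally may not wait. Delays $\delta$ thus have lower priority than $\tau$, and the law $\rec X.(\tau.X+E)=\rec X.\tau.E$ of Milner's axiomatization \cite{Mil89} becomes false, since its right side may release a delay that its left side pre-empts. Bravetti and Gorrieri \cite{BG} replaced $E$ on the right by $\pri(E)$, which discards the initial delays of $E$. The main theorem of \cite{Bra}, where the full proof appears, is that the resulting system $\cA$ derives $P=Q$ for all observationally congruent processes $P,Q$ built from prefix, choice and arbitrary recursion.

That proof has two parts. One turns every process into a guarded one. It is an induction with seven invariants, much of which goes into removing subterms $\pri(X)$ once $X$ becomes bound. The other follows Milner: guarded processes are represented by equation sets, which are prioritized, saturated, merged and shown to have unique solutions.

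We prove the same theorem, for the same axioms, without either construction. The argument has three steps.
\begin{enumerate}
\item We define a process $N(P)$ that depends only on the congruence class of $P$ and is provably equal to $\sum_{P\tr{\gamma}P'}\gamma.N(P')$. This needs the \emph{existence} of solutions of equations, for which unfolding suffices.
\item Up to provable equality, $N$ commutes with every operator, and with $\rec X.E$ if the unique solution rule applies to $E$.
\item Any recursion can be rewritten so that this rule applies. Only its outermost variable has to become guarded. Everything below a prefix other than $\tau$ stays free of $\pri$, so the subterms $\pri(X)$ that cause the trouble never arise there.
\end{enumerate}
Hence $\cA\vdash P=N(P)$, which is completeness.

Section~\ref{sec:basic} carries this out. As the argument uses soundness, we include a short proof of that too. Section~\ref{sec:time} obtains the second completeness theorem of \cite{Bra}, on discrete time, by changing the definition of $N$. We assume only the elementary properties of weak bisimilarity recalled in Section~\ref{sec:equiv}. Section~\ref{sec:related} discusses related work and the origin of the ideas we reuse, and Section~\ref{sec:future} lists some open directions.

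\section{Prioritized Finite State Behaviors}\label{sec:basic}

The calculus, the equivalence and the axioms of this section are those of \cite[Section~2]{Bra}.

\subsection{The Basic Calculus}

There are countably many variables $X,Y,\dots$ and visible actions $a,b,\dots$. The letter $\alpha$ denotes a visible action or $\tau$, and $\gamma$ denotes such an action or $\delta$. The set $\cE_{\pri}$ of expressions is given by
\[
E::=\nil\mid X\mid\gamma.E\mid E+E\mid\rec X.E\mid\pri(E),
\]
and $\cE$ consists of the expressions without $\pri$. Their closed members, the \emph{processes}, form $\cP_{\pri}$ and $\cP$. We write $\equiv$ for identity up to renaming of bound variables, and call $E\{\rec X.E/X\}$ the \emph{unfolding} of $\rec X.E$. If $G$ has at most $X$ free, $G[P]$ abbreviates $G\{P/X\}$.

\begin{defi}
$X$ is \emph{guarded} in $E$ if each of its free occurrences lies under a prefix other than $\tau$, and \emph{unguarded} otherwise. It is \emph{serial} in $E$ if the only operators above its free occurrences are prefix, $+$ and $\rec$.
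\end{defi}

Transitions are generated by the following rules and the symmetric rules for $+$.
\[
\gamma.P\tr{\gamma}P\qquad
\frac{P\tr{\alpha}P'}{P+Q\tr{\alpha}P'}\qquad
\frac{P\tr{\delta}P'\quad Q\not\tr{\tau}}{P+Q\tr{\delta}P'}\qquad
\frac{P\tr{\alpha}P'}{\pri(P)\tr{\alpha}P'}\qquad
\frac{E[\rec X.E]\tr{\gamma}P'}{\rec X.E\tr{\gamma}P'}
\]
The $\alpha$ transitions are determined first, and then the $\delta$ transitions. Induction on inferences gives \emph{maximal progress}: a process with a $\delta$ transition has no $\tau$ transition.

\begin{prop}\label{prop:finite}
Only finitely many transitions are reachable from a process.
\end{prop}

\begin{proof}
Define a finite set of prefixed expressions by $\Pre(\nil)=\Pre(X)=\emptyset$ and
\begin{align*}
\Pre(\gamma.E)&=\{\gamma.E\}\cup\Pre(E), & \Pre(E+F)&=\Pre(E)\cup\Pre(F),\\
\Pre(\pri(E))&=\Pre(E), & \Pre(\rec X.E)&=\Pre(E)\{\rec X.E/X\}.
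\end{align*}
Induction on $E$ gives $\Pre(E\{F/X\})\subseteq\Pre(E)\{F/X\}\cup\Pre(F)$, so unfolding does not enlarge $\Pre$. Hence, by induction on inferences, $P\tr{\gamma}P'$ implies $\gamma.P'\in\Pre(P)$ and $\Pre(P')\subseteq\Pre(P)$.
\end{proof}

\subsection{Observational Congruence}\label{sec:equiv}

Let $\Longrightarrow$ be the reflexive transitive closure of $\tr{\tau}$, and let $\wk{\gamma}$ be $\Longrightarrow\tr{\gamma}\Longrightarrow$. A relation $\cR$ is a \emph{weak simulation} if, whenever $P\,\cR\,Q$ and $P\tr{\gamma}P'$, there is $Q'$ with $P'\,\cR\,Q'$ such that $Q\wk{\gamma}Q'$, or $\gamma=\tau$ and $Q'\equiv Q$. It is a \emph{weak bisimulation} if its converse is a weak simulation too. The largest weak bisimulation is $\approx$.

\emph{Observational congruence} $P\simeq Q$ holds if every $P\tr{\gamma}P'$ is matched by some $Q\wk{\gamma}Q'$ with $P'\approx Q'$, and vice versa. Open expressions are congruent if all their closed instances are.

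We use the following standard facts \cite{Mil}. Weak simulations compose, $\approx$ and $\simeq$ are equivalences, and ${\simeq}\subseteq{\approx}$. In both definitions, moves $P\wk{\gamma}P'$ are matched in the same way as moves $P\tr{\gamma}P'$.

Whether a move $P\wk{\gamma}P'$ \emph{lifts} to $P+R$ or $\pri(P)$ depends only on its first step. An $\alpha$ step always lifts, and a $\delta$ step lifts to $P+R$ if $R\not\tr{\tau}$. The next lemma is our only tool for comparing unguarded recursions.

\begin{lem}[mutual solutions]\label{lem:mutual}
Let $P\equiv\rec X.E$ and $Q\equiv\rec X.F$ be processes. If $P\simeq F[P]$ and $Q\simeq E[Q]$, then $P\simeq Q$.
\end{lem}

\begin{proof}
We claim the following, and also its counterpart with $P$ and $Q$ exchanged:
\begin{equation}\label{eq:claim}
\text{if } G[P]\tr{\gamma}H, \text{ then } H\equiv G'[P] \text{ and } G[Q]\wk{\gamma}K\approx G'[Q] \text{ for some } G',K.
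\end{equation}
The proof is by induction on the inference, first for $\alpha$ and then for $\delta$. Prefixes are immediate. If $G\equiv X$, the premise is $E[P]\tr{\gamma}H$; apply the induction hypothesis to $E$ and use $Q\simeq E[Q]$. If $G$ is a recursion, apply it to the unfolding of $G$. If $G$ is $\pri(G_1)$ or $G_1+G_2$, with the move coming from $G_1$, apply it to $G_1$ and lift. For a $\delta$ move of the sum we need $G_2[Q]\not\tr{\tau}$, which follows from $G_2[P]\not\tr{\tau}$ by the exchanged claim for $\tau$.

Let $\cB$ consist of all pairs $(G[P],G[Q])$. By the claim, the composites $\cB{\approx}$ and $\cB^{-1}{\approx}$ are weak simulations, so ${\approx}\cB{\approx}$ is a weak bisimulation. Thus $\cB\subseteq{\approx}$, and \eqref{eq:claim} gives $G[P]\simeq G[Q]$. Take $G\equiv X$.
\end{proof}

\begin{thm}\label{thm:cong}
$\simeq$ is preserved by prefix, $+$, $\pri$ and $\rec$.
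\end{thm}

\begin{proof}
Prefix is immediate. For $+$ and $\pri$, lift the matching move, noting that congruent processes either both have a $\tau$ transition or both lack one. If $E\simeq F$, then in every closed instance $\rec X.E$ and $\rec X.F$ satisfy the hypothesis of Lemma~\ref{lem:mutual}, because a recursion has the transitions of its unfolding.
\end{proof}

\subsection{Axiomatization}

The system $\cA$ consists of Table~\ref{tab:basic} and the rules of equational logic, with congruence for all operators including $\rec$. Derivability is closed under substitution.

\begin{table}[ht]
\[
\begin{array}{|ll@{\qquad}ll|}
\hline
(A1)&E+F=F+E&(Pri1)&\pri(\nil)=\nil\\
(A2)&(E+F)+G=E+(F+G)&(Pri2)&\pri(\alpha.E)=\alpha.E\\
(A3)&E+E=E&(Pri3)&\pri(\delta.E)=\nil\\
(A4)&E+\nil=E&(Pri4)&\pri(E+F)=\pri(E)+\pri(F)\\
(Tau1)&\gamma.\tau.E=\gamma.E&(Pri5)&\pri(\pri(E))=\pri(E)\\
(Tau2)&E+\tau.E=\tau.E&(Pri6)&\tau.E+F=\tau.E+\pri(F)\\
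(Tau3)&\multicolumn{3}{l|}{\gamma.(E+\tau.F)+\gamma.F=\gamma.(E+\tau.F)}\\
\hline
(Rec1)&\multicolumn{3}{l|}{\rec X.E=E\{\rec X.E/X\}}\\
(Rec2)&\multicolumn{3}{l|}{F=E\{F/X\}\ \text{implies}\ F=\rec X.E,\ \text{if $X$ is guarded and serial in $E$}}\\
\hline
(Ung1)&\multicolumn{3}{l|}{\rec X.(X+E)=\rec X.E}\\
(Ung2)&\multicolumn{3}{l|}{\rec X.(\tau.X+E)=\rec X.\tau.\pri(E)}\\
(Ung3)&\multicolumn{3}{l|}{\rec X.(\tau.(X+E)+F)=\rec X.(\tau.X+E+F)}\\
(Ung4)&\multicolumn{3}{l|}{\rec X.(\tau.(\pri(X)+E)+F)=\rec X.(\tau.X+E+F)}\\
\hline
\end{array}
\]
\caption{The system $\cA$}\label{tab:basic}
\end{table}

Between expressions, $=$ means provable equality. We use $(A1)$--$(A4)$ silently, and the empty sum is $\nil$. We say that $E$ \emph{absorbs} $F$ if $E=E+F$; this relation is transitive. From $(Pri6)$ and $(Pri3)$ we get
\begin{equation}\label{eq:cut}
\tau.E+\delta.F=\tau.E .
\end{equation}

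\subsection{Soundness}

\begin{thm}\label{thm:sound}
If $\cA\vdash E=F$, then $E\simeq F$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:cong} it suffices to check closed instances of Table~\ref{tab:basic}. The two sides of $(A1)$--$(A4)$, $(Pri1)$--$(Pri6)$ and $(Rec1)$ have the same transitions, and the $(Tau)$ laws are immediate from the definition of $\simeq$.

For each $(Ung)$ law, with left side $P$ and right side $Q$, we check the hypothesis of Lemma~\ref{lem:mutual}.
\begin{itemize}
\item $(Ung1)$. We have $Q\simeq Q+E[Q]$ by $(A3)$. A shortest inference of a transition of $P$ does not use the summand $P$ of the unfolding, so $P$ and $E[P]$ have the same transitions.
\item $(Ung2)$. The transitions of $P$ are a $\tau$ loop and the $\alpha$ transitions of $E[P]$. So $P\approx\pri(E[P])$ and $P\simeq\tau.\pri(E[P])$. From $Q\simeq\tau.\pri(E[Q])$ we get $Q\simeq\tau.Q$ by $(Tau1)$, and $Q\simeq Q+E[Q]$ by $(Tau2)$ and $(Pri6)$. Hence $Q\simeq\tau.Q+E[Q]$.
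\item $(Ung3)$, $(Ung4)$. Both $P$ and $Q$ have a $\tau$ transition, so $\pri$ does not change their transitions. It remains to see that $R\simeq\tau.(R+E[R])+F[R]$ is equivalent to $R\simeq\tau.R+E[R]+F[R]$. By $(A3)$ and $(Tau2)$, each is equivalent to $R\simeq\tau.R\simeq R+E[R]\simeq R+F[R]$.
\end{itemize}

For $(Rec2)$, let $X$ be guarded in $E$, with $P\simeq E[P]$ and $Q\simeq E[Q]$. We show $P\simeq Q$. If $X$ is guarded in $G$, then $G[P]$ and $G[Q]$ move in lockstep, by induction on inferences ($\alpha$ first). That is, their transitions come in pairs $G[P]\tr{\gamma}G'[P]$ and $G[Q]\tr{\gamma}G'[Q]$, and $X$ is guarded in $G'$ if $\gamma=\tau$.

Let $H\,\cR\,K$ mean that $H\approx G[P]$ and $G[Q]\approx K$ for some $G$ in which $X$ is guarded. Then $G[P]\,\cR\,G[Q]$ for \emph{every} $G$, since by congruence we may replace $G$ by $G\{E/X\}$. By lockstep, $\cR$ matches moves $\Longrightarrow$. To match $G[P]\wk{\gamma}H'$ with $\gamma\neq\tau$, use lockstep up to and including the $\gamma$ step. This reaches a pair in $\cR$, from which the remaining $\tau$ steps are matched as just shown. So $\cR$ is a weak bisimulation, and lockstep for $E$ gives $E[P]\simeq E[Q]$.
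\end{proof}

\subsection{Completeness}

We first solve equations by eliminating one variable at a time, as in \cite{Mil84}. No guardedness is needed.

\begin{lem}[existence of solutions]\label{lem:solve}
Given equations $X_i=H_i$ for $1\le i\le n$, there are recursions $B_1,\dots,B_n$, with no $X_j$ free, such that $B_i$ unfolds to $H_i\{B_1/X_1,\dots,B_n/X_n\}$.
\end{lem}

\begin{proof}
Let $M\equiv\rec X_n.H_n$. By induction take $B_1,\dots,B_{n-1}$ for the equations $X_i=H_i\{M/X_n\}$ with $i<n$, and put $B_n\equiv M\{B_1/X_1,\dots,B_{n-1}/X_{n-1}\}$.
\end{proof}

\begin{thm}[canonical processes]\label{thm:canon}
There is a map $N:\cP_{\pri}\to\cP$ such that
\begin{itemize}
\item[(N1)] $P\simeq Q$ implies $N(P)\equiv N(Q)$;
\item[(N2)] $N(P)=\sum_{P\tr{\gamma}P'}\gamma.N(P')$.
\end{itemize}
\end{thm}

\begin{proof}
Write $[P]$ for the $\approx$-class of $P$, and let $W(P)$ be the finite set of pairs $(\gamma,[P'])$ with $P\wk{\gamma}P'$. It depends only on the $\simeq$-class of $P$. The set $W^-(C)=W(P)\setminus\{(\tau,C)\}$ depends only on $C=[P]$. Choose processes $R_C\in\cP$ with
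\[
R_C=\sum_{(\gamma,D)\in W^-(C)}\gamma.R_D .
\]
To do so, go through the countably many classes in turn. Only finitely many classes are reachable from the current one. Apply Lemma~\ref{lem:solve} to those not yet treated, with the processes already chosen substituted in.

Now put $N(P)\equiv\sum_{(\gamma,D)\in W(P)}\gamma.R_D$, in a fixed order of summation. Then (N1) holds. Either $N(P)=R_{[P]}$, or $N(P)=R_{[P]}+\tau.R_{[P]}=\tau.R_{[P]}$. In both cases $\gamma.N(P)=\gamma.R_{[P]}$, by $(Tau1)$. So (N2) amounts to
\begin{equation}\label{eq:absorb}
\sum_{(\gamma,D)\in W(P)}\gamma.R_D=\sum_{P\tr{\gamma}P'}\gamma.R_{[P']}.
\end{equation}
Every summand on the right occurs on the left. Conversely, let $(\gamma,D)\in W(P)$, and let a move witnessing this begin with a step labelled $\gamma'$ into the class $C$. If $(\gamma',C)\neq(\gamma,D)$, there are two cases.
\begin{itemize}
\item $\gamma'=\tau$ and $(\gamma,D)\in W^-(C)$. Then $\tau.R_C$ absorbs $R_C$ by $(Tau2)$, and $R_C$ absorbs $\gamma.R_D$.
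\item $\gamma'=\gamma$ and $(\tau,D)\in W^-(C)$. Then $R_C=R_C+\tau.R_D$, so $\gamma.R_C$ absorbs $\gamma.R_D$ by $(Tau3)$.
\end{itemize}
Thus the right side absorbs every summand of the left.
\end{proof}

Only (N1) and (N2) are used from now on. Let $\sigma$ range over maps from variables to $\cP_{\pri}$, and let $N\sigma$ send $X$ to $N(\sigma(X))$.

\begin{defi}
$E\in\cE_{\pri}$ is \emph{faithful} if $E(N\sigma)=N(E\sigma)$ for every $\sigma$.
\end{defi}

For a process $P$ this says $P=N(P)$, which is what we are after.

\begin{lem}\label{lem:faithful}
\begin{enumerate}
\item[(a)] $\nil$ and the variables are faithful. Prefix, $+$ and $\pri$ preserve faithfulness.
\item[(b)] If $E$ and $F$ are faithful, so is $E\{F/X\}$.
\item[(c)] If $E=F$ and $F$ is faithful, so is $E$.
\item[(d)] If $E$ is faithful and $X$ is guarded and serial in $E$, then $\rec X.E$ is faithful.
\end{enumerate}
\end{lem}

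\begin{proof}
(a) Variables are faithful by definition. By (N2) we have $N(\nil)=\nil$ and $N(\gamma.P)=\gamma.N(P)$. Together with \eqref{eq:cut} it gives $N(P+Q)=N(P)+N(Q)$, and together with $(Pri1)$--$(Pri4)$ it gives $N(\pri(P))=\pri(N(P))$.

(b) Let $\rho$ be $\sigma$ changed to send $X$ to $F\sigma$. Faithfulness of $F$ and then of $E$ gives
\[
E\{F/X\}(N\sigma)=E(N\rho)=N(E\rho)\equiv N(E\{F/X\}\sigma).
\]

(c) We have $E(N\sigma)=F(N\sigma)=N(F\sigma)\equiv N(E\sigma)$, the last step by soundness and (N1).

(d) Let $P\equiv(\rec X.E)\sigma$, and let $\rho$ be $\sigma$ changed to send $X$ to $P$. Let $E'$ result from applying $N\sigma$ to the free variables of $E$ other than $X$. Since $P$ unfolds to $E\rho$,
\[
N(P)\equiv N(E\rho)=E(N\rho)\equiv E'[N(P)].
\]
Now $(Rec2)$ gives $N(P)=\rec X.E'\equiv(\rec X.E)(N\sigma)$.
\end{proof}

It remains to treat unguarded recursion. For this we spell out only the part of an expression that can be reached through $\tau$ prefixes.

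\begin{defi}
An \emph{atom} is an expression $\gamma.F$ with $\gamma\neq\tau$ and $F\in\cE$. A \emph{form} is a finite sum in which each summand is an atom, a variable $Y$, an expression $\pri(Y)$, or $\tau.V$ for a form $V$. The atoms of a form include those of each such $V$. A form is \emph{proper} if none of its own summands is of the kind $\pri(Y)$.
\end{defi}

If $X$ is guarded in a form, it occurs only inside atoms. It is then also serial, because atoms do not contain $\pri$.

\begin{lem}[guarding one variable]\label{lem:guard}
For every proper form $T$ and variable $X$ there is a proper form $T'$ such that $\rec X.T=\rec X.T'$, $X$ is guarded in $T'$, and every atom of $T'$ is an atom of $T$.
\end{lem}

\begin{proof}
Delete any summand $X$ by $(Ung1)$. If $X$ is now guarded, we are done. Otherwise, as $T$ is proper, $X$ is unguarded in some summand $\tau.V$.

A form $V$ in which $X$ is unguarded absorbs $X$ or $\pri(X)$, by induction on $V$ and $(Tau2)$. So $(Ung3)$ or $(Ung4)$ gives, for every $G$,
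\[
\rec X.(\tau.V+G)=\rec X.(\tau.X+V+G).
\]
Apply this as long as $X$ is unguarded in a summand $\tau.V$ other than $\tau.X$. Each application lowers the number of $\tau$ prefixes other than $\tau.X$, so the procedure stops. At that point $\tau.X$ is a summand, and it absorbs any summands $X$ and $\pri(X)$ by $(Tau2)$ and $(Pri6)$. The other summands make up a form $U$ in which $X$ is guarded, and by $(Ung2)$
\[
\rec X.T=\rec X.(\tau.X+U)=\rec X.\tau.\pri(U).
\]
By $(Pri1)$--$(Pri5)$, $\pri(U)$ equals the form $U'$ obtained from $U$ by deleting the $\delta$ summands and replacing each summand $Y$ by $\pri(Y)$. Take $T'\equiv\tau.U'$.
\end{proof}

\begin{thm}\label{thm:faithful}
Every $E\in\cE$ is faithful and is provably equal to a proper form with faithful atoms.
\end{thm}

\begin{proof}
We use induction on $E$. Except for recursion, faithfulness is Lemma~\ref{lem:faithful}(a), and the form is evident: $\nil$, variables and atoms are proper forms, and proper forms are closed under $+$ and $\tau$ prefix.

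Let $E\equiv\rec X.F$. Take the form $T$ for $F$, and $T'$ from Lemma~\ref{lem:guard}, so that $E=\rec X.T'$. By Lemma~\ref{lem:faithful}(a), (d) and (c) in turn, $T'$, $\rec X.T'$ and $E$ are faithful. Moreover
\[
E=T'\{\rec X.T'/X\}=T'\{E/X\}.
\]
The last expression is a proper form, because $X$ occurs only inside atoms and $E$ does not contain $\pri$. Its atoms are faithful by Lemma~\ref{lem:faithful}(b).
\end{proof}

Substituting the original $E$, and not $\rec X.T'$, is what keeps $\pri$ out of the atoms. The atoms may then contain unguarded recursion, but this is harmless: all we need to know about them is that they are faithful.

\begin{exa}
Consider the process $P\equiv\rec Y.(E+Y)$ with $E\equiv\rec X.(\tau.(X+b.X+\delta.\nil)+Y)$, which is the example of \cite{Bra}. Lemma~\ref{lem:guard} gives $E=\rec X.\tau.(b.X+\pri(Y))$, so the form for $E$ is $\tau.(b.E+\pri(Y))$. A second application gives $P=\rec Y.\tau.b.E$. Here $Y$ is guarded and serial, so nothing more has to be rewritten.
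\end{exa}

\begin{thm}[completeness]\label{thm:main}
For all $P,Q\in\cP$, if $P\simeq Q$ then $\cA\vdash P=Q$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:faithful} and (N1), $P=N(P)\equiv N(Q)=Q$.
\end{proof}

\section{Discrete Time}\label{sec:time}

We turn to the calculus of \cite[Section~3]{Bra}, in which $\delta$ is the tick of a global clock. Its processes are reduced to basic ones along the lines of that paper, and the basic ones are then compared by a new map $N$.

\subsection{The Discrete Time Calculus}

With $S$ and $L$ ranging over sets of visible actions, the syntax is
\[
E::=\nil\mid\one\mid X\mid\gamma^t.E\mid E\tch E\mid E\pc E\mid E/L\mid\rec X.E .
\]
The new operators behave as follows.
\begin{itemize}
\item $\one\tr{\delta}\one$, $\ \gamma^t.P\tr{\gamma}P$ and $a^t.P\tr{\delta}a^t.P$.
\item $P\tch Q$ has the $\alpha$ transitions of $P$ and of $Q$, and $P\tch Q\tr{\delta}P'\tch Q'$ if $P\tr{\delta}P'$ and $Q\tr{\delta}Q'$.
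\item In $P\pc Q$ the components perform the actions of $S\cup\{\delta\}$ jointly and interleave all others.
\item If $P\tr{\alpha}P'$, then $P/L$ moves to $P'/L$, with label $\tau$ if $\alpha\in L$ and label $\alpha$ otherwise. If $P\tr{\delta}P'$ and $P$ has no transition labelled in $L$, then $P/L\tr{\delta}P'/L$.
\end{itemize}
A variable is \emph{exposed} in $E$ if it has a free occurrence under no prefix $\alpha$ or $\alpha^t$. The set $\cE^{fs}_{DT}$ consists of the expressions in which every argument of $\pc$ or $/L$ is closed and no argument of $\tch$ has an exposed variable. Its closed members form $\cP^{fs}_{DT}$.

The semantic arguments below concern \emph{admissible} expressions. These may mix the above operators with those of $\cE_{\pri}$, provided that $\pc$ and $/L$ have closed arguments. Admissible processes are closed under transitions and satisfy maximal progress.

\begin{defi}
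A symmetric relation $\cR$ is a \emph{rooted time weak bisimulation} if, whenever $P\,\cR\,Q$, each $P\tr{\alpha}P'$ is matched by some $Q\wk{\alpha}Q'$ with $P'\approx Q'$, and each $P\tr{\delta}P'$ by some $Q\tr{\delta}Q'$ with $P'\,\cR\,Q'$. The largest one is $\simeq_T$. It extends to open expressions through closed instances.
\end{defi}

The equivalence $\simeq_T$ contains strong bisimilarity and is contained in $\simeq$. It agrees with $\simeq$ on processes that have no initial $\delta$ transition.

\subsection{Axiomatization}

The system $\cA_{DT}$ of \cite{Bra} uses auxiliary operators $\lm$, $\sm$ and $\vis$, whose semantics we do not need. It contains $\cA$ without $(Tau1)$ and $(Tau3)$, the axioms of Table~\ref{tab:time}, and three more axioms for $\tch$ that we do not use. In this section $=$ refers to $\cA_{DT}$.

\begin{table}[ht]
\small
\[
\begin{array}{|ll@{\qquad}ll|}
\hline
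(Tau1')&\alpha.\tau.E=\alpha.E&(Tau3')&\alpha.(E+\tau.F)+\alpha.F=\alpha.(E+\tau.F)\\
(Tau4)&\multicolumn{3}{l|}{\alpha.F\{\delta.\tau.E/X\}=\alpha.F\{\delta.E/X\}\quad(X\text{ serial in }F)}\\
\hline
(Ter)&\one=\rec X.\delta.X&(TPre1)&\alpha^t.E=\rec X.(\delta.X+\alpha.E)\quad(X\text{ not free in }E)\\
(TPre2)&\delta^t.E=\delta.E&(TCh5)&\pri(E)\tch F=\pri(E)+\pri(F)\\
(TCh1)&E\tch F=F\tch E&(TCh7)&(E+F)\tch G=(E\tch G)+(F\tch G)\\
(TCh6)&\multicolumn{3}{l|}{\delta.E\tch\delta.F=\delta.(E\tch F)}\\
\hline
(Hi1)&\nil/L=\nil&(Hi2)&(\gamma.E)/L=\gamma.(E/L)\quad(\gamma\notin L)\\
(Hi4)&(E+F)/L=E/L+F/L&(Hi3)&(a.E)/L=\tau.(E/L)\quad(a\in L)\\
(RecHi)&\multicolumn{3}{l|}{(\rec X.E)/L=\rec X.(E/L)\quad(X\text{ serial in }E)}\\
\hline
(Vis1)&\vis(\nil)=\nil&(Vis3)&\vis(E+F)=\vis(E)+\vis(F)\\
(Vis2)&\vis(a.E)=a.E&(Par)&E\pc F=E\lm F+F\lm E+E\sm F\\
(LM1)&\nil\lm E=\nil&(LM2)&\gamma.E\lm F=\nil\quad(\gamma\in S\cup\{\delta\})\\
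(SM1)&E\sm F=F\sm E&(LM3)&\alpha.E\lm F=\alpha.(E\pc F)\quad(\alpha\notin S)\\
(SM2)&\nil\sm E=\nil&(LM4)&(E+F)\lm G=E\lm G+F\lm G\\
(SM4)&\tau.E\sm F=\pri(E\sm F)&(SM5)&\gamma.E\sm\gamma.F=\gamma.(E\pc F)\quad(\gamma\in S\cup\{\delta\})\\
(SM3)&\multicolumn{3}{l|}{\gamma.E\sm\gamma'.F=\nil\quad(\tau\notin\{\gamma,\gamma'\},\text{ and }\gamma\neq\gamma'\text{ or }\gamma\notin S\cup\{\delta\})}\\
(SM6)&\multicolumn{3}{l|}{(\pri(E)+\pri(F))\sm G=\pri(E)\sm G+\pri(F)\sm G}\\
(SM7)&\multicolumn{3}{l|}{(\delta.E+\vis(F))\sm G=\delta.E\sm G+\vis(F)\sm G}\\
\hline
\end{array}
\]
\caption{Further axioms of $\cA_{DT}$}\label{tab:time}
\end{table}

Write $E\doteq F$ if both $E=F$ and $E\simeq_T F$. We keep track of the two relations together, so the next lemma is all the soundness we need.

\begin{lem}\label{lem:timecong}
On admissible expressions, $\simeq_T$ is preserved by every operator and validates the $(A)$, $(Pri)$ and $(Ung)$ laws, $(Tau2)$ and $(Rec1)$.
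\end{lem}

\begin{proof}
Prefixes, timed prefixes, $+$ and $\pri$ are treated as in Theorem~\ref{thm:cong}. The pairs $(P\pc R,Q\pc R)$ with $P\approx Q$ form a weak bisimulation: $R$ waits while $Q$ performs the $\tau$ steps of its matching move. So do the pairs $(P/L,Q/L)$. Indeed, if $P/L\tr{\delta}$, then $P$ has no transition labelled in $L\cup\{\tau\}$. Hence every $Q'$ with $Q\Longrightarrow Q'$ satisfies $Q'\approx P$ and has no transition labelled in $L$, so the matching delay survives hiding. If we require $P\simeq_T Q$ instead, the same pairs form rooted time weak bisimulations, and so do the pairs $(P\tch R,Q\tch R)$. The other argument of each binary operator is symmetric.

Next, Lemma~\ref{lem:mutual} holds with $\simeq_T$ in place of $\simeq$. For $\gamma=\delta$, strengthen the conclusion of \eqref{eq:claim} to $G[Q]\tr{\delta}K\simeq_T G'[Q]$. The old cases of the induction are unchanged. Timed prefixes and closed $G$ (which covers $\pc$ and $/L$) are immediate. The case of $\tch$ is like that of $+$ for $\alpha$, and for $\delta$ it follows because $\tch$ preserves $\simeq_T$. As before $G[P]\simeq G[Q]$, and the strengthened claim makes ${\simeq_T}(\cB\cup\cB^{-1}){\simeq_T}$ a rooted time weak bisimulation.

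Congruence for $\rec$ follows as in Theorem~\ref{thm:cong}, and the listed laws follow as in Theorem~\ref{thm:sound}. Every direct comparison made there for these laws is between processes with the same transitions or between processes with a $\tau$ transition, so it holds for $\simeq_T$. In particular, $(Tau1)$ was used only with $\gamma=\tau$.
\end{proof}

\begin{rem}
We do not claim soundness of all of $\cA_{DT}$, which requires care with seriality in the extended syntax. Read literally, $X$ is serial in $F\equiv\rec Y.(X+b.(Y\tch\delta.c.\nil))$, yet the instance $a.F[\delta.\tau.d.\nil]=a.F[\delta.d.\nil]$ of $(Tau4)$ is invalid. Our derivations use no instance in which unfolding moves the serial variable under a new kind of operator.
\end{rem}

\subsection{Completeness for Time-Deterministic Basic Processes}

Let $\cD\subseteq\cE$ be generated by
\[
D::=X\ \mid\ \rec X.D\ \mid\ \textstyle\sum_i\gamma_i.D_i\quad\text{(at most one $\gamma_i$ is $\delta$)}.
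\]
Let $\cD_g$ consist of the members of $\cD$ in which every recursion variable is guarded in its body, and let $\cP_g$ be its closed members. Both $\cD$ and $\cD_g$ are closed under substitution.

Unfolding the leading recursions of $D\in\cD_g$ ends in a free variable or in a sum of prefixes. Delete the $\delta$ summand of this sum if it has a $\tau$ summand, and call the result the \emph{head} of $D$. It is provably equal to $D$ by $(Rec1)$ and \eqref{eq:cut}. If it is a sum, it lists exactly the transitions of every closed instance of $D$.

Thus $\cP_g$ is closed under transitions, and its members have at most one $\delta$ transition. They also have no $\tau$ cycles. Indeed, consider the greatest number of $\tau$ prefixes that a branch of the syntax tree meets before any other prefix. It is unchanged by unfolding and decreases with each $\tau$ step.

\begin{thm}\label{thm:timebasic}
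For all $P,Q\in\cP_g$, if $P\simeq_T Q$ then $P=Q$.
\end{thm}

\begin{proof}
It suffices to construct $N:\cP_g\to\cP$ satisfying (N2), and (N1) for $\simeq_T$. For then every expression of $\cD_g$ is faithful, with $\sigma$ taking values in $\cP_g$: sums of prefixes are handled by (N2) and \eqref{eq:cut}, and recursions by the proof of Lemma~\ref{lem:faithful}(d).

Take $\approx$-classes within $\cP_g$, and keep in $W(P)$ and $W^-(C)$ only the pairs labelled by some $\alpha$. Suppose that $P\approx Q$, $P\tr{\delta}P'$ and $Q\tr{\delta}Q'$. Neither $P$ nor $Q$ has a $\tau$ transition or a second $\delta$ transition. So $P'\Longrightarrow\approx Q'$ and $Q'\Longrightarrow\approx P'$. Each of $P',Q'$ can therefore match the moves of the other, that is, $P'\approx Q'$. Hence the $\delta$ transitions of the members of a class $C$, if any, all lead into one class $C'$. As before, choose processes with
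\[
R_C=\sum_{(\alpha,D)\in W^-(C)}\alpha.R_D\ +\ \delta.R_{C'},
\]
where the last summand is omitted if no member of $C$ has a $\delta$ transition.

Put $M(P)\equiv\sum_{(\alpha,D)\in W(P)}\alpha.R_D$. The proof of \eqref{eq:absorb}, with $(Tau3')$ for $(Tau3)$, gives $M(P)=\sum_{P\tr{\alpha}P'}\alpha.R_{[P']}$. We also have:
\begin{enumerate}
\item[(i)] If $P\tr{\delta}P'$, then $R_{[P]}=M(P)+\delta.R_{[P']}$.
\item[(ii)] If $P\not\tr{\delta}$, then $M(P)=\tau.R_{[P]}$ or $M(P)=R_{[P]}$.
\end{enumerate}
Here (i) holds because $P$ has no $\tau$ transition. In (ii), if $(\tau,[P])\in W(P)$, the first equation follows from $(Tau2)$. Otherwise the second holds, because no $Q\approx P$ has a $\delta$ transition. Such a $Q$ would have no $\tau$ transition, so the matching move of $P$ would begin with a $\tau$ step inside $[P]$.

Follow the unique maximal chain $P\equiv P_0\tr{\delta}P_1\tr{\delta}\cdots$. If it is infinite, put $N(P)\equiv R_{[P]}$. If it ends in $P_n$, put
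\[
N(P)\equiv M(P_0)+\delta.\bigl(M(P_1)+\dots+\delta.M(P_n)\cdots\bigr).
\]
Processes related by $\simeq_T$ have chains of equal length whose corresponding members are related by $\simeq_T$. This gives (N1).

Next, $\alpha.N(P)=\alpha.R_{[P]}$. For a finite chain, (ii) lets us replace $M(P_n)$ by $R_{[P_n]}$ in $\alpha.N(P)$, using $(Tau1')$ if $n=0$ and $(Tau4)$ if $n>0$. Then (i) contracts the result to $\alpha.R_{[P]}$.

Consequently $M(P)=\sum_{P\tr{\alpha}P'}\alpha.N(P')$. Finally, $N(P)=M(P)+\delta.N(P')$ if $P\tr{\delta}P'$, and $N(P)\equiv M(P)$ if $P\not\tr{\delta}$. This is (N2).
\end{proof}

\subsection{Completeness for the Discrete Time Calculus}

Two lemmas prepare the reduction to $\cD_g$.

\begin{lem}\label{lem:timeguard}
For every $D\in\cD$ there is $B\in\cD_g$ with $D\doteq B$ that has no new free or exposed variables.
\end{lem}

\begin{proof}
We find, by induction on $D$, such a $B$ that is also a proper form. Variables and sums of prefixes are immediate. For $\rec X.D_1$, let $T$ be the form for $D_1$ and apply Lemma~\ref{lem:guard}, whose proof uses only laws listed in Lemma~\ref{lem:timecong}. A form in $\cD$ is a variable or a sum of prefixes, so the flattening in that proof creates no variable summands. Hence $T'$ is $T$, or $\nil$, or $\tau.U'$ with $U'$ a sum of $\alpha$ prefixes occurring in $T$. In each case $T'\in\cD_g$, with no new free or exposed variables. Take $B\equiv T'\{\rec X.T'/X\}$.
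\end{proof}

An \emph{expansion} of $F$ is a sum of prefixes, at most one of them a $\delta$ prefix, that is provably equal to $F$ and has the same transitions as $F$ in every closed instance.

\begin{lem}\label{lem:elim}
Let $\cF$ be a finite set of admissible expressions. Suppose that each has an expansion whose prefixes lead into $\cF\cup\cD_g$, and that the $\tau$ prefixes form no cycle through $\cF$. Then every $F\in\cF$ satisfies $F\doteq B$ for some $B\in\cD_g$.
\end{lem}

\begin{proof}
List $\cF$ as $F_1,\dots,F_n$ so that $\tau$ prefixes lead to higher indices. In the expansion of $F_i$ replace each target $F_j$ by a fresh variable $X_j$, obtaining $H_i\in\cD_g$. Then $X_j$ is unguarded in $H_i$ only if $j>i$.

Take $B_1,\dots,B_n$ from Lemma~\ref{lem:solve}. All the $X_j$ are guarded in $H_n$, so the elimination step of that lemma stays in $\cD_g$ and preserves the condition on indices. Also $(Rec2)$ gives $F_n=(\rec X_n.H_n)\{F_1/X_1,\dots,F_{n-1}/X_{n-1}\}$, so $F_1,\dots,F_{n-1}$ provably satisfy the reduced equations. By induction on $n$, $B_i\in\cD_g$ and $F_i=B_i$ for all $i$. Since $B_i$ unfolds to $H_i\{B_1/X_1,\dots,B_n/X_n\}$, the pairs $(F_i\sigma,B_i\sigma)$ and the identity form a strong bisimulation.
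\end{proof}

\begin{thm}\label{thm:reduce}
For every $E\in\cE^{fs}_{DT}$ there is $B\in\cD_g$ with $E\doteq B$ that has no new free or exposed variables.
\end{thm}

\begin{proof}
We use induction on $E$. By Lemma~\ref{lem:timecong} we may assume that the arguments of its outermost operator are already in $\cD_g$. The cases $\nil$ and $X$ are trivial. For $\one$ and timed prefixes use $(Ter)$, $(TPre1)$ and $(TPre2)$, whose two sides are strongly bisimilar. For recursion use Lemma~\ref{lem:timeguard}. The other three cases use Lemma~\ref{lem:elim}.

\emph{Timed choice.} Let $\cF$ consist of all $D_1\tch D_2$, where $D_1$ and $D_2$ are reached from the two arguments by following $\delta$ summands of heads. This set is finite by the proof of Proposition~\ref{prop:finite}. No such $D_i$ has an exposed variable, so its head is $A_i$ or $A_i+\delta.D_i'$, where $A_i$ is a sum of $\alpha$ prefixes. Note that $A_i=\pri(A_i)$.

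If some head has no $\delta$ summand, $(TCh1)$, $(TCh5)$ and the $(Pri)$ laws give the expansion $A_1+A_2$. Otherwise, distributing first by $(TCh7)$ and using also $(TCh6)$, we get the expansion $A_1+A_2+\delta.(D_1'\tch D_2')$. The free variables occur only in the $A_i$, so none is exposed in the resulting $B$.

\emph{Parallel composition.} Let $\cF$ consist of all $P\pc Q$, where $P$ and $Q$ are reachable from the two arguments. It is finite and has no $\tau$ cycles. Apply $(Par)$ to $P\pc Q$. By $(LM1)$--$(LM4)$ and commutativity of $\pc$, which follows from $(Par)$ and $(SM1)$, the left merges yield the prefixes for the interleaved moves.

A head in $\cP_g$ is a sum of $\alpha$ prefixes, or a $\delta$ prefix plus a sum of visible prefixes. Sums of $\alpha$ prefixes are provably fixed by $\pri$, and sums of visible prefixes by $\vis$. So $(SM1)$, $(SM2)$, $(SM6)$ and $(SM7)$ distribute $\sm$ over a head in either argument. Thus $P\sm Q$ is the sum of all $s\sm t$, with $s$ and $t$ summands of the two heads.

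If neither $s$ nor $t$ is a $\tau$ prefix, $(SM3)$ and $(SM5)$ turn $s\sm t$ into $\nil$ or the prefix for a joint move. If $s\equiv\tau.P'$, then $s\sm t=\pri(P'\sm t)$ by $(SM4)$. The interleaved summand $\tau.(P'\pc Q)$ absorbs, in turn, $P'\pc Q$, $P'\sm Q$ and $P'\sm t$. By $(Pri6)$ it therefore absorbs $s\sm t$. The case of $t$ is symmetric. What remains is an expansion of $P\pc Q$.

\emph{Hiding.} For $D\in\cD$, let $D^L$ be $D$ with every prefix in $L$ renamed to $\tau$. Induction on $D$, using $(Hi1)$--$(Hi4)$ and $(RecHi)$, gives $D/L=D^L/L$. Let $P\in\cP_g$ be the argument, and take $Q\in\cP_g$ with $P^L\doteq Q$ from Lemma~\ref{lem:timeguard}. Then $P/L=Q/L$.

Since renaming commutes with unfolding, $P/L$ is strongly bisimilar to $P^L$. The latter never performs an action in $L$, so neither does $Q$. Hence $P/L\simeq_T P^L\simeq_T Q\simeq_T Q/L$, and $P/L\doteq Q/L$. Let $\cF$ consist of all $Q'/L$ with $Q'$ reachable from $Q$. Applying $(Hi1)$, $(Hi2)$ and $(Hi4)$ to heads gives their expansions. There are no $\tau$ cycles, as nothing is hidden.
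\end{proof}

\begin{thm}[completeness]
For all $P,Q\in\cP^{fs}_{DT}$, if $P\simeq_T Q$ then $\cA_{DT}\vdash P=Q$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:reduce} gives $P',Q'\in\cP_g$ with $P\doteq P'$ and $Q\doteq Q'$. Then $P'\simeq_T Q'$, and Theorem~\ref{thm:timebasic} gives $P'=Q'$.
\end{proof}

\section{Related Work}\label{sec:related}

\subsection{Completeness Proofs}

The closest earlier simplification of Milner's method that we know is that of Liu and Yu \cite{LY}. For calculi without priority, they avoid merging guarded equation sets by solving them with canonical solutions, those with the fewest states. Our processes $R_C$ follow that idea. Grabmayer and Fokkink \cite{GF} likewise solve the bisimulation collapse and pull the solution back. Reading (N2) as saying that $N$ solves the whole transition system is in the spirit of coalgebraic completeness proofs, such as that of \cite{SRSR}.

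Combining \cite{LY} with \cite{Bra} would remove the merging step. It would leave the conversion to guarded processes without $\pri$, their representation by equation sets, and the uniqueness theorem for such sets. The proof of Theorem~\ref{thm:main} needs none of these. It replaces them by the induction on faithful expressions, in which $(Rec2)$ is invoked at one place, Lemma~\ref{lem:faithful}(d), and in which an unguarded subexpression can be put back once it is known to be faithful.

The rewriting of $\tau$ loops in Lemma~\ref{lem:guard} is Milner's \cite{Mil89}, as adapted to $\pri$ in \cite{BG,Bra}. The induction in Lemma~\ref{lem:mutual} is the usual proof that $\rec$ preserves congruence \cite{Mil,SM}, stated under a weaker hypothesis so that it also covers the $(Ung)$ laws.

\subsection{Priority and Time}

Hermanns and Lohrey \cite{HL} axiomatized maximal progress for a finer equivalence that is sensitive to divergence. The timed operators come from Hennessy and Regan \cite{HR}. Theorem~\ref{thm:reduce} follows the plan of \cite{Bra}, which takes its treatment of synchronization merge from Aceto \cite{Ace} and its treatment of hiding from Baeten and Bravetti \cite{BB}. The saving in Section~\ref{sec:time} lies mainly in Theorem~\ref{thm:timebasic}. It replaces the well-rooted, $\alpha$-saturated and $\tau$-saturated equation sets of \cite{Bra}, and their merging, by one use of $(Tau4)$ at the end of a finite chain of ticks.

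\section{Future Work}\label{sec:future}

Like the theorem of \cite{Bra}, Theorem~\ref{thm:main} concerns processes without $\pri$. Our argument does not cover all of $\cP_{\pri}$, because Lemma~\ref{lem:guard} has no law for deleting a summand $\pri(X)$ directly under $\rec X$. It would be interesting to know what must be added, if anything. One may also try the method on Markovian delays, where the first task would be to find a map with properties (N1) and (N2).

\end{document}
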